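\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\avg}[1]{\frac{1}{|#1|}\int_{#1}}

\title{Sharp Sobolev regularity for Wardrop equilibria\\ with a prescribed transport plan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the continuous model of congested traffic in which the origin and the destination of every traveller are prescribed. This problem does not reduce to an elliptic equation, and the differentiability of its solution was unknown. For travel times of affine type on the torus $\T^d$, $d\ge2$, and for an arbitrary transport plan with marginals in $L^4$, we prove that the equilibrium traffic intensity belongs to $H^s$ for every $s<\frac{d+2}{2d+2}$. The exponent, which is $2/3$ in the plane, cannot be increased even when both marginals are uniform. The proof compares the equilibrium with its translates and estimates the error near the endpoints of the paths by the Nikodym maximal function.
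\end{abstract}

\section{Introduction}

The notion of traffic equilibrium goes back to Wardrop \cite{War}. Travellers choose routes in a network, the time needed to cross a road increases with the number of its users, and at equilibrium nobody can arrive earlier by changing route. Beckmann, McGuire and Winsten \cite{BMW} showed that equilibria minimize a convex energy. Carlier, Jimenez and Santambrogio \cite{CJS} extended the theory to a continuum, where every curve is a possible route. General presentations can be found in \cite{CS} and in Chapter 4 of \cite{OTAM}.

The continuous model has two versions. In the \emph{long-term} problem only the distributions $\mu$ and $\nu$ of origins and destinations are given. It is equivalent to a minimal flow problem, hence to a very degenerate elliptic equation, and its regularity theory is well developed. For regular $\mu$ and $\nu$, the optimal flow is bounded and has a full Sobolev derivative \cite{BCS}, and it is continuous \cite{SV,CF}. See \cite{Hat} for anisotropic models.

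In the \emph{short-term} problem one prescribes the transport plan $\gamma$, that is, how many people go from each point to each other point. This is the counterpart of the origin--destination matrix in Wardrop's setting. Travellers with different destinations cannot be merged into a single vector field, so the results above do not apply. Existence, and uniqueness of the traffic intensity, follow from \cite{CJS}. To our knowledge no differentiability result has been published for this problem.

In the model case we deal with
$$\min\left\{\int_{\T^d}\Big(i_Q+\frac12\, i_Q^2\Big)dx\;:\;Q\text{ is a measure on paths with endpoint law }\gamma\right\},$$
where $i_Q$ is the traffic intensity generated by $Q$. We determine its Sobolev regularity up to the endpoint exponent. Set
$$s_d:=\frac{d+2}{2d+2}.$$
If the marginals of $\gamma$ are in $L^4$, then the optimal intensity is in $H^s$ for all $s<s_d$, with no assumption on how origins and destinations are coupled (Theorem \ref{thmReg}). On the other hand, there is a plan with uniform marginals whose optimal intensity is in no $H^s$ with $s>s_d$ (Theorem \ref{thmSharp}). In particular, the $H^1$ regularity of the long-term problem fails in the short-term problem, however smooth $\mu$ and $\nu$ are.

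We obtain regularity by testing optimality against a translation of the optimizer, cut off near the prescribed data. This technique was used by Brenier \cite{Bre} and by Ambrosio and Figalli \cite{AF} for incompressible flows, and in \cite{CMS,PS} for Mean Field Games; see also \cite{San}. In those works the data sit at the initial and final times, and the cut-off varies on a fixed scale. Here paths start and end everywhere. The cut-off must therefore depend on the path and act on a small scale, and the error it creates determines the exponent.

Section \ref{SecMod} describes the model and Section \ref{SecPrel} collects the tools. The regularity theorem is proved in Section \ref{SecReg} and its sharpness in Section \ref{SecSharp}.

\section{Congested traffic: equilibria and energy}\label{SecMod}

We work on $\T^d=\R^d/\mathbb Z^d$ with $d\geq 2$. Functions on $\T^d$ are viewed as periodic functions on $\R^d$. A path is a Lipschitz map $\omega:[0,1]\to\T^d$, which we identify with any of its lifts to $\R^d$. We write $\ell(\omega)$ for its length and, for a Borel function $F\geq0$,
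$$L_F(\omega):=\int_0^1F(\omega(t))\,|\dot\omega(t)|\,dt.$$

A traffic pattern is a finite positive measure $Q$ on paths. Its \emph{endpoint law} is the image of $Q$ under $\omega\mapsto(\omega(0),\omega(1))$. Its \emph{intensity} is the measure $i_Q$ on $\T^d$ defined by
$$\int F\,di_Q=\int L_F(\omega)\,dQ(\omega).$$

Where the intensity is $i$, the travel time per unit length is $g(i)$. We assume throughout:
\begin{description}
\item[(Hpos) --] travelling on an empty road takes time: $g_0:=g(0)>0$.
\item[(Hlin) --] there are $a,b>0$ with $a(t-t')\le g(t)-g(t')\le b(t-t')$ for all $t\ge t'\ge0$.
\end{description}

Each traveller sees the conformal metric $\xi=g(i_Q)$ and tries to minimize $L_\xi$ between his two endpoints. Formally, $Q$ is a Wardrop equilibrium if $Q$-almost every path is a minimizing geodesic for $\xi$.

This is the optimality condition of a convex problem. Let $H(t)=\int_0^tg$. Given a finite positive measure $\gamma$ on $\T^d\times\T^d$, with marginals $\mu$ and $\nu$, we consider
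\begin{equation}\label{W}
\min\left\{\int_{\T^d}H(i_Q)\,dx\;:\;Q\text{ has endpoint law }\gamma\right\}.
\end{equation}
The energy is $+\infty$ unless $i_Q\in L^2$. A priori $\xi$ is only an $L^2$ function, so its geodesics have no classical meaning. We will only use the equilibrium condition in the integrated form \eqref{VI} below.

\section{Preliminary results}\label{SecPrel}

The first statement is essentially contained in \cite{CJS}. We recall the argument since the setting is slightly different.

\begin{proposition}\label{propEx}
If $\mu,\nu\in L^2$, then \eqref{W} has a minimizer $Q$ of finite energy. The intensity $i=i_Q$ is unique, and $\|i\|_2$ is bounded in terms of $d$, $g$, $\|\mu\|_2$ and $\|\nu\|_2$. The metric $\xi=g(i)$ satisfies
\begin{equation}\label{VI}
\int\xi\, i\le\int\xi\, i_{\tilde Q}
\end{equation}
for every $\tilde Q$ with endpoint law $\gamma$ and $i_{\tilde Q}\in L^2$.
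\end{proposition}

\begin{proof}
Represent $x$ and $y$ in $[0,1)^d$, and join them by a broken line through an independent uniform point $z$ of this cube. The image of $\mu\otimes dz$ under $(x,z)\mapsto(1-t)x+tz$ has $L^2$ norm at most $2^{d/2}\|\mu\|_2$, as one sees by fixing $z$ if $t\le1/2$ and fixing $x$ otherwise. The same holds for $\nu$. This gives a competitor with $\|i_Q\|_2\le C(\|\mu\|_2+\|\nu\|_2)$.

Along a minimizing sequence $Q_n$ the intensities are bounded in $L^2$, so $\int\ell\,dQ_n$ is bounded. After reparametrizing the paths with constant speed, the sequence is tight. For continuous $F\ge0$ the functional $L_F$ is lower semicontinuous under uniform convergence. Hence the intensity of a limit $Q$ is at most the weak limit of $i_{Q_n}$. Since $H$ is convex and increasing, $Q$ is a minimizer.

Uniqueness of $i$ follows from strict convexity. Differentiating the energy of $(1-t)Q+t\tilde Q$ at $t=0$ gives \eqref{VI}.
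\end{proof}

Fix a smooth radial probability density $\phi$, supported in the unit ball $B_1$ and positive on $\overline{B_{1/2}}$. We set
$$\phi_h=h^{-d}\phi(\cdot/h),\qquad \xi_h=\xi*\phi_h,\qquad w(k)=\|\xi(\cdot+k)-\xi\|_2.$$
Translate all the paths by an independent random vector with density $\phi_h$. Their total cost then changes from $\int\xi\,i$ to $\int\xi_h\,i$, and the difference controls the regularity of $\xi$.

\begin{lemma}\label{lemGap}
For $|k|\le h/4$ we have $\displaystyle w(k)^2\le C\int(\xi-\xi_h)\,i$, with $C=C(d,b)$.
\end{lemma}

\begin{proof}
By the symmetry of $\phi$ and by (Hlin),
\begin{align*}
\int(\xi-\xi_h)\,i&=\frac12\int\phi_h(k')\int\big(\xi(x+k')-\xi(x)\big)\big(i(x+k')-i(x)\big)\,dx\,dk'\\
&\ge\frac1{2b}\int\phi_h(k')\,w(k')^2\,dk'.
\end{align*}
It remains to average the inequality $w(k)^2\le2w(k')^2+2w(k-k')^2$ over $k'\in B_{h/4}$.
\end{proof}

The only external estimate needed for the regularity theorem is the $L^2$ bound for the Nikodym maximal function. For $0<\lambda\le l\le1$, let $\mathcal N_{l,\lambda}F(x)$ be the supremum, over unit vectors $e$, of the average of $|F|$ on the $\lambda$-neighbourhood of the segment $[x-le,x+le]$. For every $\ve>0$,
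\begin{equation}\label{Nik}
\|\mathcal N_{l,\lambda}F\|_2\le C(d,\ve)\,(l/\lambda)^{\frac{d-2}2+\ve}\,\|F\|_2 .
\end{equation}
This is due to C\'ordoba \cite{Cor} for $d=2$, and it is contained in the results of Christ, Duoandikoetxea and Rubio de Francia \cite{CDR} for $d\ge3$. It passes from $\R^d$ to $\T^d$ by restricting $F$ to a bounded set. We use it together with the following consequence of Fubini's theorem, valid for $F\geq 0$:
\begin{equation}\label{tube}
\sup_{|e|=1}\int_{-l}^l\Big(\avg{B_\lambda}F(x+te+q)\,dq\Big)dt\le C\,l\,\mathcal N_{l,\lambda}F(x).
\end{equation}

We measure the local oscillation of $\xi$ by
$$O_\lambda(p):=\left(\frac1{|B_\lambda|^2}\int_{B(p,\lambda)}\int_{B(p,\lambda)}|\xi(q)-\xi(q')|^2\,dq\,dq'\right)^{1/2}.$$
Three properties follow directly from the definition.
\begin{description}
\item[(O1)] If $\kappa_1,\kappa_2$ are probability densities supported in $B(p,\lambda)$ and bounded by $K\lambda^{-d}$, then $|\int\xi\kappa_1-\int\xi\kappa_2|\le CK^2O_\lambda(p)$. In particular $|\xi_{\lambda/2}-\xi_\lambda|\le CO_\lambda$.
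\item[(O2)] If $B(p,\lambda)\subset B(p',K\lambda)$, then $O_\lambda(p)\le K^dO_{K\lambda}(p')$.
\item[(O3)] If $w(k)\le A|k|^s$ for all $k$, then $\|O_\lambda\|_2\le A(2\lambda)^s$.
\end{description}
By (O2), $O_\lambda(p)$ is at most a constant times the average of $O_{2\lambda}$ on $B(p,\lambda)$. Under the hypothesis of (O3), formulas \eqref{Nik} and \eqref{tube} therefore give
\begin{equation}\label{lineO}
\Big\|\sup_{|e|=1}\int_{-l}^lO_\lambda(\cdot+te)\,dt\Big\|_2\le C(d,\ve)\,A\,l\,\lambda^s\,(l/\lambda)^{\frac{d-2}2+\ve}.
\end{equation}

Here is an informal account of the exponent. Translated paths have the wrong endpoints, so they cannot be used in \eqref{VI}. Suppose that we switch on a translation of size $h$ along the first and last portions of length $\delta$ of each path. The first-order change of length averages out, and the extra length is about $h^2/\delta$.

Along these two portions we also commit an error, of the size of the integral of $O_h$. If the portions are straight and $\xi$ has $s$ derivatives, \eqref{lineO} bounds this error by $\delta h^s(\delta/h)^{(d-2)/2}$. In view of Lemma \ref{lemGap}, we want both errors to be of order $h^{2s}$. This happens for $\delta=h^{d/(d+1)}$ and $s=s_d$.

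The actual paths need not be straight, and we know nothing about their shape. We will show that a path which leaves its chord pays in length for almost all that it can gain from the oscillations of $\xi$.

\section{Sobolev regularity}\label{SecReg}

In this section $\mu,\nu\in L^4$ and $Q$ solves \eqref{W}. The proof is an iteration. Until the end of Proposition \ref{propStep} we assume that, for some $s\in[0,s_d)$ and some $A$,
\begin{equation}\label{hyp}
\|\xi\|_2\le A,\qquad w(k)\le A|k|^s\quad\text{for all }k\in\R^d.
\end{equation}
For $0<h\le9^{-(d+1)}$ we set
$$\vartheta=h^{\frac1{d+1}},\qquad\delta=h/\vartheta=h^{\frac d{d+1}},\qquad E=\delta\,h^s\,\vartheta^{-\frac{d-2}2}=h^{s+s_d}.$$
Note that $\delta\vartheta^2=h^2/\delta=h^{2s_d}\le E$.

We write $X\lessapprox Y$ if for every $\ve>0$ we have $X\le C_\ve h^{-\ve}Y$, where $C_\ve$ depends only on $\ve,d,g,s,A,\|\mu\|_4,\|\nu\|_4$. This notation absorbs sums of $O(\log(1/h))$ terms.

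Let $Z$ be a random vector with density $\phi$. Given $x,z\in\R^d$ with $l=|z-x|\le\delta$, write $z=x+le$ with $|e|=1$, and consider the random segment from $x$ to $z+\vartheta lZ$. Its expected cost for a weight $F\ge0$ is
$$\Phi_F(x,z):=\int_0^l\int F(x+te+\vartheta tv)\,|e+\vartheta v|\,\phi(v)\,dv\,dt .$$
Since $B(x+te,\vartheta t)\subset B(x,2t)$, we have the crude bound
\begin{equation}\label{crude}
\Phi_F(x,z)\le C\,\vartheta^{-d}\delta\,MF(x),
\end{equation}
where $M$ is the Hardy--Littlewood maximal operator.

The first lemma compares the cost of the random segment with that of $[x,z]$ in the smoothed metric. It matters that the error does not depend on $z$.

\begin{lemma}\label{lemUp}
There is a function $U\ge0$ on $\T^d$ with $\|U\|_2\lessapprox E$ such that
$$\Phi_\xi(x,z)\le L_{\xi_h}([x,z])+U(x)\qquad\text{whenever }|z-x|\le\delta.$$
\end{lemma}

\begin{proof}
Let $m=\int|e+\vartheta v|\phi(v)\,dv$. Since $\phi$ is even, the Jensen and Cauchy--Schwarz inequalities give $1\le m\le1+\vartheta^2$. Thus $\kappa(v)=|e+\vartheta v|\phi(v)/m$ is a bounded probability density supported in $B_1$.

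For $j\geq0$ set $l_j=2^{-j}\delta$ and $\lambda_j=2^{-j}h$. If $l_{J+1}<t\le l_J$, then $\lambda_J/2<\vartheta t\le\lambda_J$. With $p=x+te$, property (O1) and a telescopic sum give
$$\int\xi(p+\vartheta tv)\kappa(v)\,dv\le\xi_{\lambda_J}(p)+CO_{\lambda_J}(p)\le\xi_h(p)+C\sum_{j\,:\,l_j\ge t}O_{\lambda_j}(p).$$
Integrating in $t$, we get
$$\Phi_\xi(x,z)\le(1+\vartheta^2)\big(L_{\xi_h}([x,z])+CU_1(x)\big),$$
where
$$U_1(x):=\sum_{j\ge0}\,\sup_{|e|=1}\int_0^{l_j}O_{\lambda_j}(x+te)\,dt .$$
All the ratios $l_j/\lambda_j$ are equal to $1/\vartheta$. Hence \eqref{lineO} yields
$$\|U_1\|_2\lessapprox\vartheta^{-\frac{d-2}2}\sum_{j\geq0}l_j\lambda_j^s\le2E.$$

It remains to bound $\vartheta^2L_{\xi_h}([x,z])$. Let $\lambda$ run over the numbers $2^jh\le\delta$ with $j\geq 0$, and let $\bar\lambda>\delta/2$ be the largest of them. By (O1), $\xi_h\le\xi_{\bar\lambda}+C\sum_\lambda O_\lambda$. Therefore $L_{\xi_h}([x,z])\le CU_2(x)$, where
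$$U_2(x):=\delta\avg{B_{2\delta}}\xi(x+q)\,dq+\sum_\lambda\sup_{|e|=1}\int_0^\delta O_\lambda(x+te)\,dt .$$
We use \eqref{lineO} again, with $\lambda^s\le h^s\vartheta^{-s}$ and $\delta/\lambda\le1/\vartheta$, to find
$$\vartheta^2\|U_2\|_2\lessapprox\vartheta^2\delta+\vartheta^{2-s}E\le2E.$$
The function $U=C(U_1+\vartheta^2U_2)$ has the required properties.
\end{proof}

The second lemma says that, in the smoothed metric, no short curve is much cheaper than its chord.

\begin{lemma}\label{lemLow}
There is a function $V\ge0$ on $\T^d$ with $\|V\|_{4/3}\lessapprox h^{(3s+s_d)/2}$ such that every Lipschitz curve $\omega$ from $x$ to $z$ contained in $\overline{B(x,3\delta)}$ satisfies
$$L_{\xi_h}([x,z])\le L_{\xi_h}(\omega)+V(x).$$
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of the numbers $2^jh<6\delta$ with $j\ge0$. For $\lambda\in\Lambda$ define
$$R_\lambda(x):=\sup_{|e|=1}\int_0^{3\delta}\ \max_{y\perp e,\ |y|\le\lambda}\big|\xi_h(x+te+y)-\xi_h(x+te)\big|\,dt .$$

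\emph{Step 1: the cost of leaving the chord.} Write $z=x+le$, where we may assume $l>0$. Let $\lambda$ be the smallest element of $\Lambda$ such that $\omega$ stays within distance $\lambda$ of the line $x+\R e$. It exists because $\max\Lambda\ge3\delta$.

The curve meets each hyperplane $\{(p-x)\cdot e=t\}$ with $0\le t\le l$, and $\xi_h-g_0\ge0$. The area formula gives
$$L_{\xi_h-g_0}(\omega)\ge\int_0^l\ \min_{y\perp e,\ |y|\le\lambda}(\xi_h-g_0)(x+te+y)\,dt,$$
and consequently
$$L_{\xi_h}(\omega)\ge L_{\xi_h}([x,z])-R_\lambda(x)+g_0\big(\ell(\omega)-l\big).$$
If $\lambda>h$, some point of $\omega$ is at distance more than $\lambda/2$ from the line, so that
$$\ell(\omega)-l\ge\sqrt{l^2+\lambda^2}-l\ge\frac{\lambda^2}{2l+\lambda}\ge\frac{\lambda^2}{12\delta}.$$
The desired inequality thus holds with
\begin{equation}\label{defV}
V:=R_h+\sum_{\lambda\in\Lambda,\ \lambda>h}\Big(R_\lambda-\frac{g_0\lambda^2}{12\delta}\Big)_+ .
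\end{equation}

\emph{Step 2: the possible gain.} We claim that
\begin{equation}\label{Rbound}
\|R_\lambda\|_2\lessapprox E\,(\lambda/h)^{2/3}\qquad\text{for }\lambda\in\Lambda.
\end{equation}
Fix $x$ and $e$. For $\rho\in\Lambda$ with $\rho\le\lambda$, set
$$S_\rho(t)=\max_{y\perp e,\ |y|\le\lambda}O_{2\rho}(x+te+y).$$
We pass from $\xi_h$ to $\xi_\lambda$ at the two points $x+te+y$ and $x+te$, and then compare the two values of $\xi_\lambda$. By (O1) and (O2), this bounds the integrand in $R_\lambda$ by $C\sum_{\rho\le\lambda}S_\rho(t)$.

To estimate the integral of $S_\rho$, introduce
$$G(p)=\Big(\avg{B_{4\lambda}}O_{4\rho}(p+q)^2\,dq\Big)^{1/2},$$
so that $\|G\|_2=\|O_{4\rho}\|_2\le CA\rho^s$. By (O2), for every point $p'$,
$$O_{2\rho}(p')^2\le C\rho^{-d}\int_{B(p',\rho)}O_{4\rho}^2 .$$
Take $p'=x+te+y$ as in the definition of $S_\rho(t)$, and let $|t-\tau|\le\lambda$. The ball $B(p',\rho)$ lies both in $B(x+\tau e,3\lambda)$ and in the slab $\{q:|(q-x)\cdot e-t|\le\rho\}$. Each point belongs to this slab for a set of $t$ of length $2\rho$. Hence, for every $p\in B(x+\tau e,\lambda)$,
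$$\int_{\tau-\lambda}^{\tau+\lambda}S_\rho(t)^2\,dt\le C\rho^{1-d}\int_{B(x+\tau e,3\lambda)}O_{4\rho}^2\le C\lambda\,(\lambda/\rho)^{d-1}G(p)^2 .$$
We apply the Cauchy--Schwarz inequality and average over $p$:
$$\frac1{2\lambda}\int_{\tau-\lambda}^{\tau+\lambda}S_\rho(t)\,dt\le C(\lambda/\rho)^{\frac{d-1}2}\avg{B_\lambda}G(x+\tau e+q)\,dq .$$
Integrating over $|\tau|\le9\delta$ and using \eqref{tube}, we obtain
$$\int_0^{3\delta}S_\rho(t)\,dt\le C\delta\,(\lambda/\rho)^{\frac{d-1}2}\,\mathcal N_{9\delta,\lambda}G(x).$$
The right-hand side does not depend on $e$. By \eqref{Nik}, its $L^2$ norm is
\begin{align*}
&\lessapprox\delta\,(\lambda/\rho)^{\frac{d-1}2}(\delta/\lambda)^{\frac{d-2}2}\rho^s
=\delta\,\rho^s\,(\delta/\rho)^{\frac{d-2}2}(\lambda/\rho)^{1/2}\\
&\le E\,(\rho/h)^s(\lambda/\rho)^{1/2}\le E\,(\lambda/h)^{2/3}.
\end{align*}
In the last inequality we used $s<s_d\le2/3$. Summing over $\rho$ proves \eqref{Rbound}.

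\emph{Step 3: conclusion.} For $u\geq0$ and $v>0$ we have $(u-v)_+\le u^{3/2}v^{-1/2}$. By \eqref{Rbound}, each term of the sum in \eqref{defV} has $L^{4/3}$ norm at most
$$C\,\|R_\lambda\|_2^{3/2}\,\frac{\delta^{1/2}}{\lambda}\lessapprox E^{3/2}\,\frac{\delta^{1/2}}h=h^{(3s+s_d)/2}.$$
There are $O(\log(1/h))$ such terms. Finally, $\|R_h\|_{4/3}\le\|R_h\|_2\lessapprox h^{s+s_d}\le h^{(3s+s_d)/2}$.
\end{proof}

We can now build the competitor.

\begin{proposition}\label{propStep}
Under assumption \eqref{hyp} we have
$$\int(\xi-\xi_h)\,i\lessapprox h^{(3s+s_d)/2}.$$
\end{proposition}

\begin{proof}
Let $\omega$ be a lifted path from $x$ to $y$. Let $t_1$ be the first time with $|\omega(t)-x|=\delta$, and $t_2$ the last time with $|\omega(t)-y|=\delta$. We call $\omega$ \emph{long} if both times exist and $t_1\le t_2$, and \emph{short} otherwise. In each case we define a random path $\tilde\omega$ from $x$ to $y$.

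Suppose that $\omega$ is long, and set $z=\omega(t_1)$, $z'=\omega(t_2)$. The path $\tilde\omega$ follows the segment $[x,z+hZ]$, then the translated arc $\omega|_{[t_1,t_2]}+hZ$, then the segment $[z'+hZ,y]$. Since $h=\vartheta\delta$,
$$\mathbb E\,L_\xi(\tilde\omega)=\Phi_\xi(x,z)+L_{\xi_h}(\omega|_{[t_1,t_2]})+\Phi_\xi(y,z').$$
We apply Lemma \ref{lemUp} to the two segments. We then apply Lemma \ref{lemLow} to $\omega|_{[0,t_1]}$ and to the reversal of $\omega|_{[t_2,1]}$. The result is
\begin{equation}\label{pathwise}
\mathbb E\,L_\xi(\tilde\omega)\le L_{\xi_h}(\omega)+(U+V)(x)+(U+V)(y).
\end{equation}

Suppose that $\omega$ is short. Then it is contained in $\overline{B(x,\delta)}\cup\overline{B(y,\delta)}$. As it is connected, we have $|x-y|\le2\delta$ and $\omega\subset\overline{B(x,3\delta)}$. Let $z$ be the midpoint of $[x,y]$ and $l=|x-y|/2\le\delta$. We take for $\tilde\omega$ the broken line from $x$ to $y$ through $z+\vartheta lZ$. By Lemma \ref{lemUp},
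$$\mathbb E\,L_\xi(\tilde\omega)=\Phi_\xi(x,z)+\Phi_\xi(y,z)\le L_{\xi_h}([x,y])+U(x)+U(y).$$
Lemma \ref{lemLow}, applied to the whole of $\omega$, gives \eqref{pathwise} in this case too.

Let $\tilde Q$ be the image of $Q\otimes\phi(v)dv$ under this construction. Its endpoint law is $\gamma$. For every $F\ge0$, the same decomposition and \eqref{crude} give
$$\int F\,di_{\tilde Q}\le\int(F*\phi_h)\,i+C\vartheta^{-d}\delta\int MF\,(\mu+\nu)\le C_h\|F\|_2 .$$
Hence $i_{\tilde Q}\in L^2$, and we may use $\tilde Q$ in \eqref{VI}. Integrating \eqref{pathwise} with respect to $Q$, we get
$$\int\xi\,i\le\int\xi\,i_{\tilde Q}\le\int\xi_h\,i+\int(U+V)(\mu+\nu).$$
The last integral is at most $(\|U\|_2+\|V\|_{4/3})\|\mu+\nu\|_4$. Since $E\le h^{(3s+s_d)/2}$, the two lemmas conclude the proof.
\end{proof}

\begin{theorem}\label{thmReg}
Let $d\ge2$ and let $g$ satisfy (Hpos) and (Hlin). Let $\gamma$ be any finite positive measure on $\T^d\times\T^d$ with marginals $\mu,\nu\in L^4$. Then the optimal intensity $i$ in \eqref{W} and the equilibrium metric $\xi=g(i)$ satisfy
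$$i,\ \xi\in H^s(\T^d)\qquad\text{for every }s<\frac{d+2}{2d+2}.$$
Their norms are bounded by a constant depending only on $d,s,g,\|\mu\|_4$ and $\|\nu\|_4$.
\end{theorem}

\begin{proof}
By Proposition \ref{propEx}, assumption \eqref{hyp} holds with $s=0$. Suppose that it holds with some $s\in[0,s_d)$. Lemma \ref{lemGap} with $h=4|k|$ and Proposition \ref{propStep} give
$$w(k)\le C_\ve|k|^{\frac{3s+s_d}4-\ve}$$
for small $|k|$. For the other $k$ we have $w(k)\le2A$. Therefore \eqref{hyp} holds, with a new constant, for the exponent $(7s+s_d)/8$, which is smaller than $(3s+s_d)/4$.

The iterates of $s\mapsto(7s+s_d)/8$ converge to $s_d$, so \eqref{hyp} holds for every $s<s_d$. The squared $H^s$ seminorm of $\xi$ is comparable to $\int_{B_1}w(k)^2|k|^{-d-2s}dk$, and it is therefore finite for all $0<s<s_d$. The statement for $i$ follows because $g^{-1}$ is Lipschitz.
\end{proof}

\begin{remark}
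The theorem also holds, up to the boundary, when the paths are confined to the cube $\Omega=[0,1/2]^d$. Indeed, let $\bar Q$ be the sum of the $2^d$ reflections of a minimizer in $\Omega$, and let $\pi:\T^d\to\Omega$ be the folding map, which preserves lengths. If $\tilde Q$ has the same endpoint law as $\bar Q$, then $2^{-d}\pi_\#\tilde Q$ is admissible in $\Omega$. Its intensity is the average of the reflections of $i_{\tilde Q}$. By Jensen's inequality, $\bar Q$ is a minimizer on $\T^d$.
\end{remark}

\section{Sharpness of the exponent}\label{SecSharp}

The exponent $(d-2)/2$ in \eqref{Nik} is attained by tubes passing through a common point, and we imitate this configuration with travellers. We send each point of a small annulus to the opposite point. The shortest routes all cross the centre, and congestion spreads them only over a much smaller ball.

It is convenient to let travellers stay at home when their trip is too expensive, as in the elastic demand models of \cite{BMW}. This confines the paths and allows us to glue many such configurations.

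\begin{lemma}\label{lemCell}
Let $\delta>0$ be small enough, depending on $d$ and $g$, and define $r$ by
$$r^d=\delta^{d+1}\log^2(1/\delta).$$
There is a finite measure $Q_\delta$ on paths in $\T^d$ such that:
\begin{enumerate}
\item[(i)] $Q_\delta$ is concentrated on paths contained in $B_{2\delta}$, with distinct endpoints;
\item[(ii)] $Q_\delta$ solves \eqref{W} for its own endpoint law;
\item[(iii)] the two marginals of this law coincide and have density at most $1$;
\item[(iv)] $\int_{B_{3r}}i_{Q_\delta}\ge c\,r\,\delta^d$, with $c=c(d)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $r/\delta\to0$ as $\delta\to0$. Let $S=\{\delta/2<|x|<\delta\}$ and $\theta=r^2/\delta$. Let $\gamma_0$ be the image of the Lebesgue measure on $S$ under $x\mapsto(x,-x)$. We minimize
$$\mathcal F(Q)=\int H(i_Q)\,dx-g_0\int\big(2|\omega(0)|+\theta\big)\,dQ(\omega)$$
among the positive measures $Q$ whose endpoint law is at most $\gamma_0$.

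The second term is bounded and weakly continuous, so a minimizer $Q_\delta$ exists as in Proposition \ref{propEx}. The problem is convex and invariant under time reversal of the paths. We may thus take $Q_\delta$ invariant as well, which gives (iii). The second term depends only on the endpoint law, which gives (ii).

Since $H'\ge g_0$, removing a set $\Gamma$ of paths lowers the first term by at least $g_0\int_\Gamma\ell\,dQ_\delta$. By minimality, $Q_\delta$-almost every path, starting from $x\in S$, satisfies
\begin{equation}\label{short}
\ell(\omega)\le2|x|+\theta .
\end{equation}
In particular its lift ends at $-x$ and stays in the closed ball of radius $\delta+\theta/2$. This proves (i).

The path also crosses the hyperplane $x^\perp$ at some point $p$, and \eqref{short} gives $2\sqrt{|x|^2+|p|^2}\le2|x|+\theta$. Hence $|p|^2\le\delta\theta+\theta^2/4\le2r^2$. As the path starts outside $B_{3r}$, it has length at least $r$ inside this ball. To prove (iv), it is therefore enough to show that the total mass $|Q_\delta|$ is at least $|S|/4$.

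From $H(t)\ge g_0t$ and $\ell(\omega)\ge2|\omega(0)|$ we get
\begin{equation}\label{Flow}
\mathcal F(Q_\delta)\ge-g_0\,\theta\,|Q_\delta| .
\end{equation}
For an upper bound, let $\tilde Q$ send every $x\in S$ to $-x$ along the broken line through an independent uniform point $z\in B_{r/2}$. The length of this line is at most
$$2\sqrt{|x|^2+|z|^2}\le2|x|+|z|^2/|x|\le2|x|+\theta/2 .$$
Since $H(t)\le g_0t+bt^2/2$, we obtain
\begin{equation}\label{Fup}
\mathcal F(\tilde Q)\le\frac b2\,\|i_{\tilde Q}\|_2^2-\frac12\,g_0\,\theta\,|S| .
\end{equation}

Consider the distribution of the point $tx+(1-t)z$, which is supported in $B_{t\delta+r}$. Fixing $z$, we see that its density is at most $t^{-d}$. Fixing $x$, we see that it is at most $C(\delta/r)^d$ for $t\le1/2$. Thus the density is bounded by $C\delta^d(t\delta+r)^{-d}$ for all $t\in[0,1]$. The segments have length at most $2\delta$, so integrating in $t$ gives
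$$i_{\tilde Q}(p)\le C\delta^d\max\{|p|,r\}^{1-d}\,\mathbf 1_{B_{2\delta}}(p).$$
It follows that
$$\|i_{\tilde Q}\|_2^2\le C\delta^{2d}r^{2-d}\log(1/\delta)=\frac{C\,\theta\,\delta^d}{\log(1/\delta)} .$$
For small $\delta$, \eqref{Fup} now gives $\mathcal F(\tilde Q)\le-g_0\theta|S|/4$. Comparing with \eqref{Flow}, we conclude that $|Q_\delta|\ge|S|/4$.
\end{proof}

\begin{theorem}\label{thmSharp}
Let $d\ge2$ and let $g$ satisfy (Hpos) and (Hlin). There is a plan $\gamma$, both of whose marginals are the Lebesgue measure on $\T^d$, such that the optimal intensity in \eqref{W} satisfies
$$i\notin H^s(\T^d)\qquad\text{for every }s>\frac{d+2}{2d+2}.$$
\end{theorem}

\begin{proof}
For all large $k$ choose disjoint cubes in $(0,1)^d$ of side $k^{-2}$, and set $\delta_k=2^{-k}$. The $k$-th cube contains $N_k\ge c\,k^{-2d}\delta_k^{-d}$ disjoint balls of radius $4\delta_k$. At the centre of each of these balls we place a translated copy of $Q_{\delta_k}$. Enumerate all the copies as $Q^1,Q^2,\dots$

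By (i) and (iii), the two endpoint marginals of $\sum_{n\geq1}Q^n$ have the same density $f\le1$. Let $Q^0$ be the measure on constant paths with density $1-f$. We set $Q=\sum_{n\geq0}Q^n$ and call $\gamma$ its endpoint law. Both marginals of $\gamma$ are uniform.

We check that $Q$ is optimal. The endpoint laws of the $Q^n$ are mutually singular. Any competitor $\tilde Q$ therefore splits as $\sum_n\tilde Q^n$, where $\tilde Q^n$ has the same endpoint law as $Q^n$. The function $H$ is superadditive, being convex with $H(0)=0$. Using (ii), and the fact that the intensities $i_{Q^n}$ have disjoint supports, we get
$$\int H(i_{\tilde Q})\ge\sum_{n\ge1}\int H(i_{\tilde Q^n})\ge\sum_{n\ge1}\int H(i_{Q^n})=\int H(i_Q).$$
So $i=i_Q$ is the optimal intensity.

It is enough to consider $s_d<s<1$. Let $B$ be one of the balls of radius $4\delta_k$, and let $r_k$ be the radius associated with $\delta_k$ in Lemma \ref{lemCell}. We write $[i]_{H^s(B)}$ for the Gagliardo seminorm on $B$. Since $i$ vanishes on $B$ outside the concentric ball of half the radius, the fractional Sobolev--Poincar\'e inequality gives
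$$\|i\|_{L^{2d/(d-2s)}(B)}\le C\,[i]_{H^s(B)} .$$
By scaling, $C$ does not depend on the radius. Together with (iv) and H\"older's inequality, this yields
$$c\,r_k\,\delta_k^d\le C\,r_k^{\frac d2+s}\,[i]_{H^s(B)} .$$
We square this inequality and sum over the $N_k$ disjoint balls of the $k$-th cube:
$$[i]_{H^s(\T^d)}^2\ge c\,k^{-2d}\,\delta_k^d\,r_k^{2-d-2s}\ge c\,k^{-C}\,\delta_k^{\frac{d+2-(2d+2)s}d}.$$
The exponent of $\delta_k=2^{-k}$ is negative because $s>s_d$. Letting $k\to\infty$ proves the theorem.
\end{proof}

\begin{remark}
By the Sobolev embedding, Theorem \ref{thmReg} gives $\xi\in L^p$ for all $p<2d(d+1)/(d^2-2)$. This means $p<6$ in the plane and $p<24/7$ in dimension three. In both cases one can take $p>d$. This is the summability under which a H\"older continuous distance is associated with $\xi$ in \cite{CJS}, where it is obtained, in the plane, by assuming that $H$ has subquadratic growth.
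\end{remark}

\begin{remark}
The two theorems do not decide the endpoint $s=s_d$. We have not treated domains other than the torus and the cube, nor travel times $g$ that violate (Hlin). We also do not claim that $L^4$ is the weakest possible assumption on the marginals.
\end{remark}

\end{document}
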